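# Complexes of modules associated with a finite $G$-CW complex, for an arbitrary compact Lie group $G$

Claude

*Autonomous unpublished manuscript*

## 0 Introduction

Let $\ell$ be a prime and $G$ a compact Lie group. Cohomology has coefficients in $\mathbb F_\ell$, and $H^*G$ means $H^*BG$. The *rank* $\operatorname{rk}H$ of a closed subgroup $H$ is the largest rank of its elementary abelian $\ell$-subgroups. We put $n=\operatorname{rk}G$.

Let $X$ be a finite $G$-CW complex, and let $r\le n$ bound the ranks of its isotropy groups; $r=n$ is always allowed. For $G=(\mathbb Z/2)^n$, Bourguiba, Lannes, Schwartz and Zarati [BLSZ] attach to $X$ a topological and an algebraic cochain complex, whose exactness measures how close $H^*_GX$ is to being free. We extend their theorem to every $G$ and every $\ell$. For this the topological complex must be stabilized, and we determine exactly the groups for which stabilization can be omitted.

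**The topological complex**

Put $F_pX=\{x:\operatorname{rk}G_x\ge r-p\}$. The Atiyah–Bredon complex is
$$C^p_{\rm top}X=\Sigma^{-p}H^*_G(F_pX,F_{p-1}X),$$
with the connecting maps as differentials. It is coaugmented by $H^*_GX$. A tilde will indicate that the coaugmentation is included, in degree $-1$.

With compact supports, the same definition applies to $X\times U$ for any complex representation $U$. Thom isomorphisms relate these complexes (Section 3), and we define the *stable topological complex*
$$C^\bullet_{\rm st}X=\operatorname*{colim}_U\ \Sigma^{-\dim_{\mathbb R}U}C^\bullet_{\rm top}(X\times U).$$
The term $U=0$ gives a natural map $\sigma:\widetilde C^\bullet_{\rm top}X\to\widetilde C^\bullet_{\rm st}X$.

We also use, for $s\ge0$, the standard complex
$$L^k_sX=\prod_{E_0\to\cdots\to E_k}H^*_{C_G(E_k)}X^{E_k}$$
computing higher limits over a skeleton of Quillen's category of elementary abelian subgroups of rank $>s$. It too is coaugmented by $H^*_GX$.

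**Definition 0.1.** Let $K$ be a connected Noetherian unstable algebra over the Steenrod algebra. Let $K_{\rm fg}\text-\mathcal U$ be the category of unstable $K$-modules that are finitely generated over $K$, and let $M$ be an object of dimension $\le r$.

- $M$ is a *$j$-syzygy* if $\operatorname{depth}M_{\mathfrak p}\ge\min(j,\,r-\dim K/\mathfrak p)$ for all primes $\mathfrak p$ of the even part of $K$.
- $M$ is an *unstable $j$-syzygy* if there is an exact sequence $0\to M\to L^0\to\cdots\to L^{j-1}$ in $K_{\rm fg}\text-\mathcal U$ with each $L^k$ zero or Cohen–Macaulay of dimension $r$.

If $M$ is finite over a polynomial subalgebra in $r$ variables, the first condition says that $M$ is a $j$-th syzygy over that subalgebra (see [AFP, §2]). For $K=H^*(\mathbb Z/2)^n$ and $r=n$, these are the two notions of [BLSZ].

Our first result is the following.

**Theorem 0.2.** *Let $G$ be a compact Lie group, $X$ a finite $G$-CW complex and $0\le j\le r$. The following are equivalent:*

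1. *$H^*_GX$ is an unstable $j$-syzygy;*
2. *$H^*_GX$ is a $j$-syzygy;*
3. *$H^p\widetilde C^\bullet_{\rm st}X=0$ for $p\le j-2$;*
4. *$H^{i-2}\widetilde L^\bullet_{r-i}X=0$ for $1\le i\le j$.*

*In particular, $H^*_GX$ is zero or Cohen–Macaulay of dimension $r$ if and only if $\widetilde C^\bullet_{\rm st}X$ is acyclic.*

Call $G$ *tame* if $W_G(E)=N_G(E)/C_G(E)$ has order prime to $\ell$ for every elementary abelian $\ell$-subgroup $E$. Equivalently, the elements of order $\ell$ of a maximal $\ell$-toral subgroup are central in it (Lemma 6.1). Compact abelian groups are tame, and so are finite groups with abelian or quaternion Sylow $\ell$-subgroups.

**Theorem 0.3.** *The following properties of $G$ are equivalent:*

1. *$G$ is tame;*
2. *$\sigma$ is a quasi-isomorphism for every $X$;*
3. *Theorem 0.2 holds for every $X$ with $C_{\rm top}$ in place of $C_{\rm st}$;*
4. *with $r=n$, if $\widetilde C^\bullet_{\rm top}X$ is acyclic then $H^*_GX$ is a $1$-syzygy.*

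We add two comments.

1) Together these theorems contain [BLSZ, Theorems 0.1 and 0.9], the case $G=(\mathbb Z/2)^n$.

2) The terms of $C^\bullet_{\rm st}X$ are not finitely generated in general, but its cohomology is (Corollary 6.5).

**The algebraic complex**

For $M$ in $K_{\rm fg}\text-\mathcal U$, Lannes' functor $T$ gives complexes $\widetilde L^\bullet_sM$ generalizing $\widetilde L^\bullet_sX$ (Section 1). Inverting Dickson classes one after another gives a complex $\widetilde C^\bullet_{\rm alg}M$ (Section 4).

**Theorem 0.4.** *Let $K$ be a connected Noetherian unstable algebra and $M$ an object of $K_{\rm fg}\text-\mathcal U$, with $\dim M\le r\le\dim K$. For $0\le j\le r$ the following are equivalent:*

1. *$M$ is an unstable $j$-syzygy;*
2. *$M$ is a $j$-syzygy;*
3. *$H^p\widetilde C^\bullet_{\rm alg}M=0$ for $p\le j-2$;*
4. *$H^{i-2}\widetilde L^\bullet_{r-i}M=0$ for $1\le i\le j$.*

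*When they hold, the functorial complex $\widetilde L^\bullet_{r-j}M$ provides the sequence required in (1).*

This extends the equivalence of the two kinds of syzygy in [BLSZ, Theorem 0.10 and Proposition 0.12] to all $K$. Our algebraic complex is not the one of [BLSZ], whose terms are unstable. Section 5 compares it with $C_{\rm st}$.

**Illustrations**

For $GL_5(\mathbb F_{11})$ at $\ell=5$, we give an $X$ with Cohen–Macaulay cohomology for which $\widetilde C^\bullet_{\rm top}X$ is not exact in degree $0$. Thus both implications between (2) and (3) of Theorem 0.2 can fail without stabilization. We do not classify the groups for which only the implication (2)$\Rightarrow$(3) holds. We also obtain a formula for the depth of any object of $K_{\rm fg}\text-\mathcal U$.

**On earlier work**

Allday, Franz and Puppe [AFP] proved the criterion with $C_{\rm top}$ for tori and $\ell$-tori. Franz [F] proved it for connected groups with real coefficients. Applying [AFP] to $U(m)\times_GX$ gives a criterion for any $G$, but in terms of an embedding $G\subset U(m)$ and of another space. The complex $C_{\rm st}$ involves no such choice. It is a point-set form of isotropy separation, whose relation to local cohomology goes back to Greenlees [Gr].

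The complex $C_{\rm alg}$ is a complex of generalized fractions in the sense of Sharp and Zakeri, and Proposition 4.1 is essentially O'Carroll's exactness theorem [OC]. Puthenpurakal [Pu] recently characterized Serre's conditions by the regularity of Dickson classes, for modules of full support over an equidimensional commutative $K$.

Our use of resolutions follows Bourguiba–Zarati [BZ], and Lemma 4.2 is in the spirit of Henn [He]. Notbohm [N] related depth to the complex $L_0^\bullet$. Powell [Po] has reconstructed certain complexes of [BLSZ] over any finite field.

The paper is organized as follows.

1. Recollections on unstable modules
2. Recollections on cohomology with compact supports
3. The topological complex
4. The algebraic complex
5. Comparison of the algebraic and topological complexes
6. Tame groups
7. Illustrations

## 1 Recollections on unstable modules

Let $K$ be a connected Noetherian unstable algebra of Krull dimension $n$. The objects of Rector's category are the pairs $e=(E,\varphi)$, with $E$ elementary abelian (possibly trivial) and $\varphi:K\to H^*E$ a finite map of unstable algebras. A morphism $e\to e'$ is a homomorphism $\alpha:E\to E'$ with $\alpha^*\varphi'=\varphi$; it is injective.

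This category has a finite skeleton, with which we work. The map $K\to\lim H^*E$ has nilpotent kernel, every element of the target has an $\ell$-power in the image, and $n$ is the largest rank of an object. These facts are due to Quillen, Rector and Broto–Zarati; see [Hd, §2]. For $K=H^*G$ one obtains Quillen's category.

A sequence is called *regular* on a module if each term acts injectively on the quotient by the preceding ones.

**Proposition-Definition 1.1.** *There is a homogeneous system of parameters $\delta_1,\dots,\delta_n$ of $K$, the* Dickson classes*, with the following properties. For each $(E,\varphi)$ of rank $m$, the $\varphi(\delta_s)$ are polynomials in the Chern classes $c_1(\chi)$ of the characters of $E$, and:*

- *$\varphi(\delta_s)=0$ for $s>m$;*
- *if $m\geq1$, then $\varphi(\delta_m)$ is a positive power of $\prod_{\chi\ne1}c_1(\chi)$;*
- *$\varphi(\delta_1),\dots,\varphi(\delta_m)$, in any order, is regular on $H^*E$.*

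*We set $\delta_0=1$.*

*Proof.* The classes $\prod_\chi(1+c_1(\chi))^{\ell^{n-m}}$ are compatible with restriction. Their component of degree $2(\ell^n-\ell^{n-s})$ is zero for $s>m$. For $s\le m$ it is, up to sign, a power of a Dickson invariant. Lift a common $\ell$-power of these components to $K$. □

Write $T_eM$ for the component of $T_EM$ at $\varphi$. It is exact in $M$, functorial in $e$, and receives a natural map from $M$. Define $L^k_sM=\prod_{e_0\to\cdots\to e_k}T_{e_k}M$, over the objects of rank $>s$. Lannes' isomorphism $T_eH^*_GX\cong H^*_{C_G(E)}X^E$ (see [Hd, §4]) identifies $\widetilde L^\bullet_sH^*_GX$ with $\widetilde L^\bullet_sX$.

An *elementary module* of type $e=(E,\varphi)$ is a module $I=H^*E\otimes N$, where $N\ne0$ is a finite unstable $T_eK$-module and $K$ acts through $K\to H^*E\otimes T_eK$. Its *rank* is that of $E$. Filtering $N$ by degree exhibits $I$ as an iterated extension of suspensions of $H^*E$. So $I$ is Cohen–Macaulay of dimension $\operatorname{rk}E$, with the single associated prime $\mathfrak p_e=\sqrt{\ker\varphi}$.

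**Theorem 1.2** (Henn [He, §1]). *Every object of $K_{\rm fg}\text-\mathcal U$ embeds in a finite direct sum of elementary modules.*

**Scholium 1.3.** *Every object $M$ has a resolution $M\to I^\bullet$ by finite sums of elementary modules, such that the prime of each summand of $I^k$ is associated to $M_k=\ker(I^k\to I^{k+1})$.*

*Proof.* Embed $M$ using as few summands as possible. Given one summand, the elements of $M$ whose other components vanish form a nonzero submodule of it. So its prime is associated to $M$. Repeat with the cokernel. □

We call such a resolution *reduced*. If $\dim M\le r$, all its summands have rank $\le r$, and $\delta_s$ is nilpotent on $M$ for $s>r$.

**Lemma 1.4.** *If $I$ is elementary of type $e'$, then $T_eI\cong I^{\operatorname{Hom}(e,e')}$ naturally in $e$, and $I\to T_eI$ is the diagonal.*

*Proof.* The functor $T_E$ preserves tensor products and finite modules, and $T_EH^*E'=(H^*E')^{\operatorname{Hom}(E,E')}$. Apply this to $N$ and to a finite quotient algebra of $T_{e'}K$ through which the action on $N$ factors. We get $T_EI=I^{\operatorname{Hom}(E,E')}$, and the factor indexed by $\alpha$ lies in the component $\alpha^*\varphi'$. □

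In particular $T_e$ preserves finite generation.

## 2 Recollections on cohomology with compact supports

A *$G$-space* will mean a locally closed invariant subspace of a finite-dimensional representation. By Mostow's embedding theorem, finite $G$-CW complexes are $G$-spaces.

We put $H^k_{G,c}Y=H^k_c(E\times_GY)$, using sheaf cohomology, where $E$ is a sufficiently connected compact free $G$-manifold. For a finite pair, $H^*_{G,c}(X-A)=H^*_G(X,A)$. We use the long exact sequence of a closed subspace and the Thom isomorphism. We also use the action of $H^*_GY$ on $H^*_{G,c}Z$ given by an equivariant map $Z\to Y$.

The next two facts are due to Quillen [Q1].

**2.1.** *If an even class of $H^*G$ vanishes on every elementary abelian subgroup having a fixed point in $Y$, then it is nilpotent in $H^*_GY$.*

Indeed, it is nilpotent on each isotropy group. There are finitely many orbit types and $Y/G$ is finite-dimensional, so the Leray spectral sequence over $Y/G$ applies.

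**2.2.** *Let $G\subset U(m)$, let $S$ be the group of diagonal matrices whose $\ell$-th power is $1$, and put $\Phi=U(m)/S$. Then $H^*_{G,c}(Y\times\Phi)\cong H^*_{G,c}Y\otimes H^*\Phi$ as $H^*G$-modules, naturally in $Y$.*

This is the Leray–Hirsch theorem, since $H^*S\to H^*\Phi$ is onto. The manifold $\Phi$ is a finite $G$-CW complex with elementary abelian isotropy groups.

## 3 The topological complex

Let $Y$ be a $G$-space whose isotropy groups have rank $\le r$. Put
$$O^pY=\{y:\operatorname{rk}G_y\le r-p\},\qquad S^pY=O^pY-O^{p+1}Y.$$
The set $O^pY$ is open, because $G$ has finitely many conjugacy classes of elementary abelian subgroups. We set $C^p_{\rm top}Y=\Sigma^{-p}H^*_{G,c}S^pY$.

For a complex representation $U$, the set $O^pY\times U$ is open in $O^p(Y\times U)$. The Thom isomorphism followed by extension by zero therefore maps $H^*_{G,c}O^pY$ to $H^*_{G,c}O^p(Y\times U)$.

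The corresponding map on strata has three steps:

- the Thom isomorphism onto $H^*_{G,c}(S^pY\times U)$;
- restriction to the closed subset $(S^pY\times U)\cap S^p(Y\times U)$;
- extension by zero to $S^p(Y\times U)$.

These maps respect the long exact sequences. They are transitive because Thom classes are multiplicative.

Let $U$ run through the finite-dimensional subrepresentations of a unitary representation containing each irreducible one infinitely often. Put
$$D^pY=\operatorname*{colim}_U\Sigma^{-p-\dim_{\mathbb R} U}H^*_{G,c}O^p(Y\times U),\qquad C^p_{\rm st}Y=\operatorname*{colim}_U\Sigma^{-p-\dim_{\mathbb R} U}H^*_{G,c}S^p(Y\times U).$$
Then $D^0Y=H^*_{G,c}Y$ and $D^{r+1}Y=0$. There are long exact sequences
$$\cdots\to\Sigma D^{p+1}Y\to D^pY\to C^p_{\rm st}Y\to D^{p+1}Y\to\cdots\tag{1}$$
and the differential of $C_{\rm st}$ is the composite $C^p_{\rm st}\to D^{p+1}\to C^{p+1}_{\rm st}$.

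For $Z$ closed in $Y$, the set $S^p(Z\times U)$ is closed in $S^p(Y\times U)$. So for each $p$ there is also a long exact sequence relating $C^p_{\rm st}(Y-Z)$, $C^p_{\rm st}Y$ and $C^p_{\rm st}Z$.

**Lemma 3.1.** *There is an isomorphism of complexes of $H^*G$-modules $C^\bullet_{\rm st}(Y\times\Phi)\cong C^\bullet_{\rm st}Y\otimes H^*\Phi$.*

*Proof.* By 2.2 and the five lemma, it suffices to show that the open inclusions $O^p(Y\times U)\times\Phi\subset O^p(Y\times\Phi\times U)$ induce an isomorphism in the colimit. With $s=r-p$, the complement is
$$A(U)=\{(y,f,u):\operatorname{rk}G_{(y,f,u)}\le s<\operatorname{rk}G_{(y,u)}\}.$$
We show that the colimit of the groups $H^*_{G,c}A(U)$ vanishes.

Choose an equivariant embedding $\iota:\Phi\to U'$ in a complex representation. The transition map from $U$ to $U\oplus U'$ factors through the Thom isomorphism onto $H^*_{G,c}(A(U)\times U')$, followed by restriction to the closed subset
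$$B=\{(y,f,u,u'):\operatorname{rk}G_{(y,u,u')}>s\}.$$
Since $G_{\iota(f)}=G_f$, the set $B$ misses the graph $u'=\iota(f)$.

Translation by $\iota$ is properly and equivariantly homotopic to the identity of $A(U)\times U'$. So the Thom class may be taken with support in that graph. Its restriction to $B$ is then zero, and so is the transition map. □

**Proposition 3.2.** *For $0\le p\le r$, the class $\delta_{r-p}$ acts locally nilpotently on $D^{p+1}Y$ and bijectively on $C^p_{\rm st}Y$. Hence $C^p_{\rm st}Y=D^pY[\delta_{r-p}^{-1}]$.*

*Proof.* The case $p=r$ is trivial, so let $s=r-p\ge1$. Local nilpotence follows from 1.1 and 2.1. The last assertion follows from the first two by localizing (1).

For bijectivity, Lemma 3.1 allows us to replace $Y$ by $Y\times\Phi$. By induction on the cells of $\Phi$ and the five lemma, we may replace it by $G\times_VZ$, where $V$ is elementary abelian and $Z=Y\times\mathbb R^k$.

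Let $(Z\times U)_W$ be the set of points whose isotropy group in $V$ is $W$. The stratum of rank $s$ is the topological sum of these sets, over the subgroups $W$ of rank $s$. Thus $C^p_{\rm st}(G\times_VZ)$ is, up to suspension, the direct sum of the modules
$$N_W=\operatorname*{colim}_U\Sigma^{-\dim_{\mathbb R} U}H^*_{V,c}(Z\times U)_W.$$

The transition map for $U'$ restricts the Thom class of $U'$ to $U'^W$. It is therefore the product of an $H^*V$-linear map by the Euler class of $U'/U'^W$.

Every character $\chi$ of $V$ occurs in some $U'$. If $\chi|_W\ne1$, the transition maps are thus cofinally divisible by $c_1(\chi)$, so $c_1(\chi)$ is bijective on $N_W$. If $\chi|_W=1$, then $c_1(\chi)$ is locally nilpotent on $N_W$ by 2.1.

By 1.1, the restriction of $\delta_s$ to $V$ is a product of classes of the first kind, modulo the ideal generated by those of the second kind. So it is bijective on $N_W$. □

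## 4 The algebraic complex

Fix $r\le\dim K$ and write $d_i=\delta_{r+1-i}$ for $1\le i\le r+1$. For any graded $K$-module $M$, define
$$Q^0=M,\qquad C^p_{\rm alg}M=Q^p[d_{p+1}^{-1}],\qquad Q^{p+1}=\operatorname{coker}(Q^p\to C^p_{\rm alg}M).$$
Since $d_{r+1}=1$, the construction stops at $p=r$. The differential is the composite $C^p_{\rm alg}\to Q^{p+1}\to C^{p+1}_{\rm alg}$. By construction,
$$H^{p-1}\widetilde C^\bullet_{\rm alg}M=\ker(Q^p\to C^p_{\rm alg}M).\tag{2}$$

**Proposition 4.1.** *For $0\le j\le r$, the sequence $d_1,\dots,d_j$ is regular on $M$ if and only if $H^p\widetilde C^\bullet_{\rm alg}M=0$ for $p\le j-2$. If this holds for $j=r$, the complex is acyclic.*

*Proof.* Suppose that both conditions hold for $j=p<r$. Let $h^*$ denote Koszul cohomology with respect to $d_1,\dots,d_{p+1}$. It vanishes on $C^i_{\rm alg}M$ for $i\le p$, because $d_{i+1}$ is invertible there.

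By (2), the sequences $0\to Q^i\to C^i_{\rm alg}M\to Q^{i+1}\to0$ are exact for $i<p$. Hence $h^0(Q^p)\cong h^p(M)$.

As $d_1,\dots,d_p$ is regular, $h^p(M)$ is the kernel of $d_{p+1}$ on $M/(d_1,\dots,d_p)M$. As $d_1,\dots,d_p$ act locally nilpotently on $Q^p$, the group $h^0(Q^p)$ vanishes exactly when $d_{p+1}$ is injective on $Q^p$. By (2), the two conditions are equivalent for $j=p+1$.

The last assertion follows from $Q^r=C^r_{\rm alg}M$. □

Now let $M$ be in $K_{\rm fg}\text-\mathcal U$, with a reduced resolution $I^\bullet$. Put $\mathfrak b_s=(\delta_{s+1},\dots,\delta_n)$, and let $\Gamma_s$ denote $\mathfrak b_s$-power torsion. Then $\Gamma_sI^k$ is the sum of the summands of rank $\le s$.

**Lemma 4.2.** *We have $H^p\widetilde L^\bullet_sM\cong H^{p+1}\Gamma_sI^\bullet$.*

*Proof.* Let $I$ be elementary of type $e'$, and apply Lemma 1.4. If $e'$ has rank $\le s$, then $L^\bullet_sI=0$. Otherwise $L^\bullet_sI$ is the cochain complex, with coefficients in $I$, of the category of objects of rank $>s$ over $e'$. This category has a final object, so $\widetilde L^\bullet_sI$ is acyclic.

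Thus $\widetilde L^\bullet_sI^k$ has cohomology $\Gamma_sI^k$, concentrated in degree $-1$. Since each functor $\widetilde L^p_s$ is exact, the two spectral sequences of the bicomplex $\widetilde L^\bullet_sI^\bullet$ give the result. □

We shall use the depth lemma in the following form. If $0\to N\to J^0\to\cdots\to J^{t-1}$ is exact and $\operatorname{grade}(\mathfrak b,J^k)\ge t-k$ for all $k$, then $\operatorname{grade}(\mathfrak b,N)\ge t$.

**Proposition 4.3.** *For integers $a,t\ge0$ the following are equivalent:*

1. *$\operatorname{grade}(\mathfrak b_a,M)\ge t$;*
2. *for $k<t$, all summands of $I^k$ have rank $\ge a+t-k$;*
3. *$H^p\widetilde L^\bullet_sM=0$ whenever $s\ge a$ and $s+p\le a+t-2$;*
4. *$H^p\widetilde L^\bullet_sM=0$ whenever $s\ge a$ and $s+p=a+t-2$.*

*Proof.* Let $I$ be elementary of type $e$ and rank $m$. By 1.1, both $\operatorname{grade}(\mathfrak b_a,I)$ and the height of $\mathfrak b_a$ in $K/\mathfrak p_e$ equal $\max(0,m-a)$. So (2)$\Rightarrow$(1) is the depth lemma.

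(1)$\Rightarrow$(2). If $\mathfrak p$ is associated to a module $N$, then $\operatorname{grade}(\mathfrak b_a,N)$ is at most the height of $\mathfrak b_a$ in $K/\mathfrak p$. To see this, apply [BrH, 1.2.13] at a minimal prime over $\mathfrak b_a+\mathfrak p$. Since the resolution is reduced, it follows that
$$\operatorname{grade}(\mathfrak b_a,I^k)\ge\operatorname{grade}(\mathfrak b_a,M_k).$$
The sequence $0\to M_k\to I^k\to M_{k+1}\to0$ then shows that the grade of $M_k$ drops by at most one at each step. Hence $\operatorname{grade}(\mathfrak b_a,I^k)\ge t-k$, which is (2).

(2)$\Rightarrow$(3) follows from Lemma 4.2, because $\Gamma_sI^{p+1}=0$ in this range. The implication (3)$\Rightarrow$(4) is trivial.

(4)$\Rightarrow$(2). Argue by induction on $k<t$, and put $s=a+t-k-1$. The induction hypothesis gives $\Gamma_sI^{k-1}=0$. Therefore
$$\Gamma_sM_k=H^k\Gamma_sI^\bullet=H^{k-1}\widetilde L^\bullet_sM=0.$$
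As the resolution is reduced, $I^k$ has no summand of rank $\le s$. □

*Proof of Theorem 0.4.* Consider the condition
$$(*)\qquad\operatorname{grade}(\mathfrak b_{r-j},M)\ge j.$$
The classes $\delta_s$ with $s>r$ are nilpotent on $M$. So $(*)$ says that the ideal $(d_1,\dots,d_j)$ has grade at least $j$ on $M$. Since $M$ is graded and finitely generated, this means that $d_1,\dots,d_j$ is regular on $M$. Hence $(*)$ is equivalent to (3) by Proposition 4.1. It is equivalent to (4) by Proposition 4.3, with $a=r-j$ and $t=j$.

(1)$\Rightarrow$(2). If $L$ is Cohen–Macaulay of dimension $r$, then $\operatorname{depth}L_{\mathfrak p}\ge r-\dim K/\mathfrak p$ for every $\mathfrak p$. Apply the depth lemma at $\mathfrak p$.

(2)$\Rightarrow(*)$. A prime $\mathfrak p\supset\mathfrak b_{r-j}$ has $\dim K/\mathfrak p\le r-j$, so $\operatorname{depth}M_{\mathfrak p}\ge j$.

$(*)\Rightarrow$(1). By 4.3(3), the sequence
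$$0\to M\to L^0_{r-j}M\to\cdots\to L^{j-1}_{r-j}M$$
is exact. It remains to show that $T_eM$ is zero or Cohen–Macaulay of dimension $r$ when $e$ has rank $>r-j$.

By Lemma 1.4, $T_eI^k$ is a sum of copies of those summands of $I^k$ whose type receives a morphism from $e$. They have rank $\ge r-k$. For $k<j$ this is 4.3(2), and for $k\ge j$ it holds because $e$ has rank $>r-j$.

The depth lemma, applied to $T_eM\to T_eI^\bullet$, gives $\operatorname{depth}T_eM\ge r$. Finally $\dim T_eM\le\dim T_eI^0\le r$. □

## 5 Comparison of the algebraic and topological complexes

The next statement requires no finite generation.

**Proposition 5.1.** *Let $Y$ be a $G$-space with isotropy ranks $\le r$, and put $M=H^*_{G,c}Y$.*

*(a) There is a natural map of complexes $\varkappa:\widetilde C^\bullet_{\rm alg}M\to\widetilde C^\bullet_{\rm st}Y$, equal to the identity in degree $-1$.*

*(b) If $H^p\widetilde C^\bullet_{\rm alg}M=0$ for $p\le j-2$, then $\varkappa^p$ is bijective for $p\le j$.*

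*(c) The vanishing of $H^p$ for all $p\le j-2$ holds for one complex if and only if it holds for the other.*

*Proof.* (a) We construct maps $\lambda^p:Q^p\to D^pY$, starting from $\lambda^0=\mathrm{id}$. By Proposition 3.2, localizing $\lambda^p$ gives $\varkappa^p$. By (1), the cokernel of $D^pY\to C^p_{\rm st}Y$ embeds in $D^{p+1}Y$. Passing to cokernels thus defines $\lambda^{p+1}$.

(b) Suppose that $p<j$ and that $\lambda^p$ is bijective. By (2), the map $D^pY\to C^p_{\rm st}Y$ is injective. By (1), its cokernel is then all of $D^{p+1}Y$. So $\lambda^{p+1}$ is bijective.

(c) If the algebraic complex is acyclic, then $\varkappa$ is an isomorphism. Otherwise, let $j-1$ be the first degree in which it has cohomology. By (b), $\varkappa$ is bijective on $H^p$ for $p\le j-1$. □

*Proof of Theorem 0.2.* By Quillen's theorems, $H^*_GX$ is a finitely generated $H^*G$-module of dimension $\le r$. Apply Theorem 0.4 and Proposition 5.1(c). The last assertion is the case $j=r$, together with the last assertion of Proposition 4.1. □

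## 6 Tame groups

An *$\ell$-toral* group is an extension of a finite $\ell$-group by a torus. We use two standard facts (see [JMO, Appendix]).

- If such a group $P$ acts smoothly on a closed manifold $Z$, then $\chi(Z^P)\equiv\chi(Z)\pmod\ell$.
- Every compact Lie group $H$ has an $\ell$-toral subgroup $P$ with $\chi(H/P)$ prime to $\ell$.

We call such a $P$ a *Sylow subgroup*. Every $\ell$-toral subgroup of $H$ is conjugate into it.

**Lemma 6.1.** *Let $E$ be a maximal elementary abelian subgroup of a compact Lie group $H$. The following are equivalent:*

1. *$W_H(E)$ has order prime to $\ell$;*
2. *the elements of order $\ell$ of a Sylow subgroup of $H$ are central in it;*
3. *$H$ is tame.*

*When they hold, all maximal elementary abelian subgroups are conjugate, and $H^*H\to H^*N_H(E)$ is an isomorphism.*

*Proof.* (1)$\Rightarrow$(2). Put $N=N_H(E)$ and let $P$ be a Sylow subgroup of $N$. It contains $E$, and it centralizes $E$ by (1). By maximality, $E=\{x\in P:x^\ell=1\}$.

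Hence $N_H(P)\subset N$, so $(H/P)^P=(N/P)^P$. It follows that $\chi(H/P)\equiv\chi(N/P)\pmod\ell$, and $P$ is a Sylow subgroup of $H$. This proves (2). It also shows that every elementary abelian subgroup is conjugate into $E$.

(2)$\Rightarrow$(3). Let $E'$ be elementary abelian. A Sylow subgroup of $N_H(E')$ contains $E'$ and maps onto a Sylow subgroup of $W_H(E')$. By (2) it centralizes $E'$. The implication (3)$\Rightarrow$(1) is trivial.

For the last assertion we use Mislin's theorem [Mi]. An inclusion of compact Lie groups is a mod $\ell$ cohomology isomorphism if it induces an equivalence between the categories of finite $\ell$-subgroups and conjugation maps.

Every finite $\ell$-subgroup of $H$ is conjugate into $P\subset N$. Suppose that $R$ and $gRg^{-1}$ are finite $\ell$-subgroups of $N$. Both centralize $E$. So $E$ and $g^{-1}Eg$ are maximal elementary abelian subgroups of $C_H(R)$.

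Closed subgroups of tame groups are tame, so $g^{-1}Eg=cEc^{-1}$ for some $c\in C_H(R)$. Then $gc$ lies in $N$ and induces the same map on $R$ as $g$. □

**Lemma 6.2.** *Let $G$ be tame, and let $Z$ be a $G$-space all of whose isotropy groups have rank $s$. Then $\delta_s,\dots,\delta_1$ is regular on $H^*_{G,c}Z$.*

*Proof.* Consider the proper map $\coprod_E G\times_{N_G(E)}Z^E\to Z$, where $E$ runs through the conjugacy classes of elementary abelian subgroups of rank $s$. By Lemma 6.1, its fibre over $z$ is a single orbit $G_z/N_{G_z}(E)$, and $H^*G_z\cong H^*N_{G_z}(E)$. Comparing Leray spectral sequences over $Z/G$ gives
$$H^*_{G,c}Z\cong\bigoplus_EH^*_{N_G(E),c}Z^E.$$
Since $W_G(E)$ has order prime to $\ell$, each term is an $H^*G$-module summand of $J=H^*_{C_G(E),c}Z^E$.

We conclude by the argument of Duflot and Broto–Henn [BH]. Multiplication $E\times C_G(E)\to C_G(E)$ induces a split monomorphism of $H^*G$-modules $J\to H^*E\otimes J$.

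Filter the target by the degree in $J$. This filtration is finite in each total degree, and its quotients are sums of suspensions of $H^*E$. By 1.1, the sequence $\delta_s,\dots,\delta_1$ is regular on these quotients. It is therefore regular on $H^*E\otimes J$ and on its direct summands. □

**Proposition 6.3.** *If $G$ is tame, then $\sigma:C^\bullet_{\rm top}Y\to C^\bullet_{\rm st}Y$ is a quasi-isomorphism for every $G$-space $Y$ with isotropy ranks $\le r$.*

*Proof.* First take $Z=S^iY$. Both complexes of $Z$ vanish in degrees $<i$, and $C^\bullet_{\rm top}Z$ is concentrated in degree $i$. Apply Lemma 6.2 and Propositions 4.1 and 5.1, with $r-i$ in place of $r$. They show that $\sigma$ is a quasi-isomorphism for $Z$, and that $C^\bullet_{\rm st}Z$ is a shift of the algebraic complex of $H^*_{G,c}Z$.

The first term of that complex is a localization at $\delta_{r-i}$. Each later term is a localization of a quotient of the preceding one. So multiplication by $\delta_{r-i}$ is surjective on every $C^p_{\rm st}Z$.

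On the other hand, $\delta_{r-i}$ is nilpotent in $H^*_G(O^{i+1}Y)$ by 2.1. A fixed power of it therefore kills $C^p_{\rm st}(O^{i+1}Y)$.

Consequently the connecting map from $C^p_{\rm st}(S^iY)$ to $C^p_{\rm st}(O^{i+1}Y)$ is zero. We obtain an exact sequence of complexes
$$0\to C^\bullet_{\rm st}(O^{i+1}Y)\to C^\bullet_{\rm st}(O^iY)\to C^\bullet_{\rm st}(S^iY)\to0.$$
The corresponding sequence for $C_{\rm top}$ is exact by definition, and $\sigma$ maps it to this one. Descending induction on $i$ and the five lemma complete the proof. □

**Proposition 6.4.** *If $G$ is not tame, there is a finite $G$-CW complex $X$ such that, with $r=n$, the complex $\widetilde C^\bullet_{\rm top}X$ is acyclic and $H^*_GX$ is not a $1$-syzygy.*

*Proof.* Let $E$ have rank $n$. By Lemma 6.1, some $g\in N_G(E)$ induces an automorphism of $E$ of order $\ell$. Let $X$ be the mapping torus of the $G$-map $G/E\to G/E$, $xE\mapsto xgE$. Then $F_0X=X$, so $\widetilde C^\bullet_{\rm top}X$ is acyclic.

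Let $\tau$ be the induced automorphism of $H^*E$. There is an exact sequence of $H^*G$-modules
$$H^*E\xrightarrow{\ \tau-1\ }H^*E\xrightarrow{\ \partial\ }H^{*+1}_GX,$$
and the class $z=\partial(1)$ is nonzero.

As $\tau$ is unipotent and nontrivial, there are Chern classes of characters $a,b$ with $(\tau-1)a=b\ne0$ and $\tau b=b$. By 1.1, $\delta_n|_E=by$ for a polynomial $y$ in such Chern classes. This $y$ is $\tau$-invariant, because $\delta_n|_E$ and $b$ are. Hence
$$\delta_n|_E=(\tau-1)(ay),$$
so $\delta_nz=0$. Condition $(*)$ therefore fails for $j=1$. □

*Proof of Theorem 0.3.* The implication (1)$\Rightarrow$(2) is Proposition 6.3. Theorem 0.2 gives (2)$\Rightarrow$(3), and (3)$\Rightarrow$(4) is clear. Proposition 6.4 gives (4)$\Rightarrow$(1). □

**Corollary 6.5.** *For every $G$ and every finite $G$-CW complex $X$, the modules $H^pC^\bullet_{\rm st}X$ are finitely generated over $H^*G$.*

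*Proof.* Use the notation of 2.2, and put $Y=U(m)\times_GX$. The $G$-space $X\times\Phi$ and the $S$-space $Y$ are the quotients of $X\times U(m)$ by free actions of $S$ and $G$ respectively. Representations of $U(m)$ are cofinal among those of $G$ and among those of $S$. So the two stable complexes are isomorphic over $H^*U(m)$.

Since $S$ is tame, Lemma 3.1 and Proposition 6.3 give
$$H^pC^\bullet_{\rm st}X\otimes H^*\Phi\cong H^pC^\bullet_{\rm top}Y,$$
where the right side is formed with respect to $S$. The space $Y$ is a finite union of pieces $U(m)/H\times\mathbb R^k$, and each $U(m)/H$ is a finite $S$-CW complex. So the right side is finitely generated over $H^*S$, hence over $H^*U(m)$. □

## 7 Illustrations

**Failure of the Chang–Skjelbred sequence without stabilization**

Take $\ell=5$, $G=GL_5(\mathbb F_{11})$ and $r=5$. Let $X$ be the nerve of the poset of $5$-centric $5$-radical subgroups. By [Dw], $H^*G\cong H^*_GX$. By [Q2], this ring is the tensor product of a polynomial algebra and an exterior algebra, so it is Cohen–Macaulay.

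By the classification in [AF], the vertices of $X$ are the conjugates of four subgroups:

- the diagonal subgroup $E=(\mathbb Z/5)^5$;
- the Sylow subgroup $P=\mathbb Z/5\wr\mathbb Z/5$;
- the extraspecial group $5^{1+2}_+$;
- the cyclic subgroup of order $25$ in $\mathbb F_{11^5}^\times$.

The normalizers of the last two have rank at most $3$. Hence $F_0X=F_1X$ is the subcomplex spanned by the conjugates of $E$ and $P$, and $C^1_{\rm top}X=0$.

Each conjugate of $P$ contains a unique conjugate of $E$. So $C^0_{\rm top}X=H^*N_G(E)$, where $N_G(E)=\mathbb F_{11}^\times\wr\mathfrak S_5$.

In this group, a scalar of order $5$ and a $5$-cycle generate a maximal elementary abelian subgroup of rank $2$. By [Q1], $H^*N_G(E)$ has a minimal prime of dimension $2$, so it is not Cohen–Macaulay. The injection $H^*G\to H^*N_G(E)$ is therefore not onto, and $H^0\widetilde C^\bullet_{\rm top}X\ne0$.

**A formula for the depth**

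Proposition 4.3 with $a=0$ gives the following.

**Corollary 7.1.** *For every nonzero $M$ in $K_{\rm fg}\text-\mathcal U$,*
$$\operatorname{depth}M=\min\{\,s+p+1:\ s\ge0,\ H^p\widetilde L^\bullet_sM\ne0\,\}.$$

The terms with $p=-1$ give the least dimension of an associated prime. Carlson's depth conjecture thus asserted that these terms suffice for the cohomology of a finite group.

It was disproved in [D+] by a group of order $128$ whose cohomology has depth $2$ and no associated prime of dimension $2$. Since $\widetilde L^\bullet_0H^*G$ is acyclic [JM], the minimum for that group must occur at $(s,p)=(1,0)$. In other words, the map $H^*G\to\lim_{\operatorname{rk}E\ge2}H^*C_G(E)$ is not onto.
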